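\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts}
\title[Homology of covers and the Nielsen--Thurston classification]
{Asymptotic linearity and the homological Nielsen--Thurston classification by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\rk}{rk}

\subjclass[2020]{Primary 57M10; Secondary 57K20}
\keywords{Mapping class groups, homology of finite covers, Nielsen--Thurston classification}

\begin{document}
\begin{abstract}
Koberda proved that the mapping class group of a surface acts faithfully on the homology of its finite covers, taken together, and that this action determines the Nielsen--Thurston type of each mapping class. We give short proofs of these theorems. We use neither the Lefschetz formula, nor any separability theorem beyond residual finiteness, nor the dynamics of pseudo-Anosov maps. The main step is a count which shows that, in any exhausting tower of regular covers, the lifts of finitely many closed geodesics eventually span distinct lines in homology.
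\end{abstract}
\maketitle
\tableofcontents

\section{Introduction, motivation and statement of results}

Let $\Sigma$ be a connected orientable surface of finite type with Euler characteristic $e(\Sigma)<0$, and let $G=\pi_1(\Sigma)$. The orientation-preserving mapping classes of $\Sigma$ form a subgroup $\Mod(\Sigma)<\Out(G)$. Its preimage in $\Aut(G)$ is the marked mapping class group $\Mod^1(\Sigma)$. A finite index normal subgroup $K<G$ gives a cover $\Sigma_K$ with deck group $G/K$, and every automorphism of $G$ which preserves $K$ acts on $H_1(\Sigma_K,\bZ)=K^{ab}$.

Many mapping classes act trivially on the homology of $\Sigma$ itself. In \cite{K}, Koberda showed that the homology of the covers sees all of them, and sees their Nielsen--Thurston types as well. Our goal is to prove his theorems from elementary facts about surfaces. The first one is:

\begin{thm}[{\cite[Theorem 1.1]{K}}]\label{t:faithful}
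Let $K<G$ be a finite index normal subgroup preserved by $\psi\in\Aut(G)$. If $\psi$ acts nontrivially on $G/K$, then it acts nontrivially on $H_1(\Sigma_K,\bZ)$.
\end{thm}

An {\bf exhausting class} is an inverse system $\cK$ of finite index characteristic subgroups of $G$ with trivial intersection. Being an inverse system means that any two members contain a common member. The finite index characteristic subgroups form an exhausting class, and so do those whose index is a power of a given prime $p$. An automorphism $\psi\neq1$ acts nontrivially on $G/K$ as soon as $K$ omits some element $g^{-1}\psi(g)$. By Theorem \ref{t:faithful}, it therefore acts nontrivially on the homology of some cover in any family of characteristic covers which exhausts $G$. Deck transformations account only for the inner automorphisms:

\begin{thm}[{cf. \cite[Theorem 1.3]{K}}]\label{t:inner}
Let $\cK$ be an exhausting class and $\psi\in\Mod^1(\Sigma)$. If for each $K\in\cK$ some deck transformation agrees with $\psi$ on $H_1(\Sigma_K,\bZ)$, then $\psi$ is inner.
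\end{thm}

As in \cite{K}, a mapping class is {\bf reducible} if it preserves, up to isotopy, a nonempty finite set of disjoint essential nonperipheral simple closed curves. It is {\bf pseudo-Anosov} if it is neither reducible nor of finite order. For $g\in G$ put
\[
v_K(g)=\tfrac1n[g^n]\in H_1(\Sigma_K,\bQ),
\]
where $n>0$ is any integer with $g^n\in K$. This does not depend on $n$, and it defines the {\bf finite type vector}
\[
v_g=(v_K(g))_{K\in\cK}\in H(\Sigma)=\varprojlim_{K\in\cK}H_1(\Sigma_K,\bQ).
\]
Clearly $\psi(v_g)=v_{\psi(g)}$ for all $\psi\in\Aut(G)$. The group $G$ acts through its inner automorphisms, that is, by deck transformations. We call $g$ and $v_g$ {\bf nonperipheral} if $g\neq1$ and $g$ is not conjugate to a power of a loop about a puncture.

In the next two theorems, $\psi\in\Mod(\Sigma)$ acts through any lift to $\Mod^1(\Sigma)$, and powers are positive.

\begin{thm}[{cf. \cite[Theorem 1.9]{K}}]\label{t:nt}
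Let $\cK$ be an exhausting class. Then $g\mapsto v_g$ is injective, so $\Aut(G)$ acts faithfully on $H(\Sigma)$. For $\psi\in\Mod(\Sigma)$:
\begin{enumerate}
\item $\psi^n=1$ if and only if $\psi^n$ preserves the $G$-orbit of every finite type vector.
\item $\psi$ is reducible or of finite order if and only if a power of $\psi$ preserves the $G$-orbit of a nonperipheral finite type vector.
\item $\psi$ is pseudo-Anosov if and only if no power satisfies either condition.
\end{enumerate}
\end{thm}

Every irreducible complex representation of $G/K$ occurs in $H^1(\Sigma_K,\bC)$ (Lemma \ref{l:occurs}). So the permutation of isotypic components induced by $\psi$ records its action on the characters of $G/K$. This gives a second form of the classification.

\begin{thm}[{cf. \cite[Theorem 1.10]{K}}]\label{t:nt2}
Let $\cK$ consist of all finite index characteristic subgroups of $G$, or of all those of $p$-power index. Let $\chi$ range over the characters of the groups $G/K$ with $K\in\cK$. For $\psi\in\Mod(\Sigma)$:
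\begin{enumerate}
\item $\psi^n=1$ if and only if $\chi\circ\psi^n=\chi$ for all $\chi$.
\item $\psi$ is reducible or of finite order if and only if there are $n>0$ and a nonperipheral $g\in G$ such that $\chi\circ\psi^n=\chi$ on $\langle g\rangle$ for all $\chi$.
\item $\psi$ is pseudo-Anosov if and only if no power satisfies either condition.
\end{enumerate}
\end{thm}

In both items (2), any power which fixes an oriented reducing curve will serve. Theorems \ref{t:inner} and \ref{t:nt2} are stated in \cite{K} for the class of all characteristic covers, and Theorem \ref{t:nt} for solvable covers. Apart from allowing more classes, we have corrected items (2) in two degenerate cases and made the finite type vectors canonical. Section \ref{s:remarks} explains these changes.

Koberda proves Theorem \ref{t:faithful} by computing the character of $H_1(\Sigma_K,\bQ)$ with the Lefschetz formula, or by quoting Hurwitz's theorem that the deck group acts faithfully (see also \cite{Y}). That proof is already short. Ours needs only the rank of $K^{ab}$.

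The saving is greater for the other theorems. The proofs in \cite{K} rest on three substantial results: Grossman's theorem that a non-inner automorphism remains non-inner on a finite quotient \cite{G}, the conjugacy separability of surface groups (\cite{S}, and \cite{P} for $p$-groups), and the exponential growth of lengths under a pseudo-Anosov map \cite{FLP}. The effective version in \cite{KM} also passes through conjugacy separability and Thurston's theory. We assume none of these. In place of the first two we prove that lifts of closed geodesics eventually span distinct lines in homology (Proposition \ref{p:lines}), and conjugacy separability follows in a few lines.

The closest precedents for that proposition are due to Wilton \cite[Proposition 3.7]{W} and to Boggi and Zalesskii \cite[\S5]{BZ}. They also distinguish curves in the homology of covers and deduce conjugacy separability. They construct suitable covers using separability theorems for subgroups or double cosets. We construct no covers for this purpose, since it is enough to keep finitely many commutators nontrivial at each of three stages. This is why every exhausting class works.

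\section{Acknowledgements}

The theorems above are Koberda's, as is the reduction of Theorem \ref{t:faithful} to the faithfulness of the deck group. Comparing Euler characteristics is the classical way to prove Hurwitz's theorem. The vectors $v_g$ appear, with $p$-adic coefficients, in \cite[\S4]{BZ}. The use of commutators to separate elements from a centralizer is a well-known device, and the passage from homology to conjugacy separability in Corollary \ref{c:conj} follows \cite[Theorem 5.5]{BZ}. The results on mapping classes in Section \ref{s:nt} are classical, and we include proofs for completeness. Lemma \ref{l:free} is a form of the Alexander method \cite{FM}, Proposition \ref{p:types}(1) is contained in \cite{G}, and the reducing system in its part (2) is defined in the manner of \cite{BLM}. What we believe to be new is the count in Lemma \ref{l:count} and its combination with Lemma \ref{l:cross}.

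\section{Generalities on geodesics and residual finiteness}\label{s:general}

Let $S$ be the compact surface with interior $\Sigma$, and write $S_K$ for its covers. Give $S$ a hyperbolic metric with geodesic boundary, so that its universal cover is a convex subset of the hyperbolic plane. We use the following textbook facts (see \cite{Bu}, \cite{CB}, \cite{FM}).

\begin{itemize}
\item Each $1\neq g\in G$ translates along an oriented axis $A_g$ by a length $\ell(g)>0$, and these data determine $g$. The stabilizer of the axis is infinite cyclic and is the centralizer of $g$. Distinct axes share no endpoint.
\item The images of axes in $S$ are the primitive closed geodesics. We call them {\bf curves}, and take them unoriented unless we say otherwise. The peripheral curves are the components of $\partial S$. A finite set of curves has finitely many crossings, self-crossings included, and distinct curves which do not cross are disjoint. Curves minimize intersection and self-intersection numbers in their homotopy classes.
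\item Each $\psi\in\Mod^1(\Sigma)$ permutes the oriented axes by $A_g\mapsto A_{\psi(g)}$, preserving the cyclic order of their endpoints.
\end{itemize}

An {\bf elevation} of a curve $c$ is a curve of $S_K$ lying over $c$. The deck group permutes the elevations of $c$ transitively. If an elevation is the image of an axis with stabilizer $\langle a\rangle$, then its own stabilizer is the image of $\langle a\rangle$ in $G/K$.

The group $G$ is residually a finite $p$-group for each prime $p$, because it is residually free \cite{Ba} and free groups have this property. We use this only to know that the two classes in Theorem \ref{t:nt2} are exhausting. For the first class, residual finiteness suffices.

Given $\cK$, a statement holds for {\bf deep} $K$ if there is a $K_0\in\cK$ such that it holds for all $K\in\cK$ contained in $K_0$. Finitely many such statements hold simultaneously for deep $K$. The basic example is that two elements which do not commute in $G$ do not commute in $G/K$ for deep $K$.

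\section{Asymptotic faithfulness}

Euler characteristic is multiplicative in covers, so for a finite index subgroup $L<G$ we have
\begin{equation}\label{e:rank}
\rk L^{ab}=\epsilon+[G:L]\cdot|e(\Sigma)|,
\end{equation}
where $\epsilon=2$ if $\Sigma$ is closed and $\epsilon=1$ otherwise.

\begin{proof}[Proof of Theorem \ref{t:faithful}]
Suppose that $\psi$ is trivial on $K^{ab}$. Let $g\in G$, and put $z=g^{-1}\psi(g)$ and $L=\langle K,z\rangle$. For $k\in K$,
\[
gkg^{-1}\equiv\psi(gkg^{-1})\equiv\psi(g)\,k\,\psi(g)^{-1}\pmod{[K,K]},
\]
so $z$ commutes with $K$ modulo $[K,K]$. Thus $L/[K,K]$ is abelian. It is therefore equal to $L^{ab}$, and it contains $K^{ab}$. By \eqref{e:rank} we get $L=K$. Hence $z\in K$, and $\psi$ is trivial on $G/K$.
\end{proof}

The next observation serves only to interpret Theorem \ref{t:nt2} homologically.

\begin{lemma}\label{l:occurs}
Every irreducible complex representation $U$ of $G/K$ occurs in $H_1(S_K,\bC)$ and in $H^1(S_K,\bC)$.
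\end{lemma}
\begin{proof}
Lift a finite cell structure from $S$ to $S_K$. Each cell of $S$ contributes one regular representation to the chain complex. So the multiplicities $m_i$ of $U$ in $H_i(S_K,\bC)$ satisfy $m_0-m_1+m_2=e(\Sigma)\dim U<0$, and $m_1>0$. The same argument applies to cochains.
\end{proof}

\section{Distinguishing closed curves in $H(\Sigma)$}

In the next three statements the members of $\cK$ need only be normal. We may therefore apply them with a cover $S_{K_1}$ as the base, using the members of $\cK$ contained in $K_1\in\cK$.

\begin{lemma}\label{l:cross}
Let $\cC$ be a finite set of curves. For deep $K$, any two elevations of curves in $\cC$ which cross have different stabilizers in $G/K$. In particular, no elevation crosses itself.
\end{lemma}
\begin{proof}
Up to the action of $G$, there are finitely many pairs of crossing axes over $\cC$. For each pair, the generators $a,b$ of the two stabilizers do not commute. For deep $K$ they do not commute in $G/K$, so they generate different cyclic subgroups there.
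\end{proof}

We say that some curves {\bf span distinct lines} if their rational homology classes are nonzero and no two are proportional.

\begin{lemma}\label{l:count}
Let $c$ and $d$ be simple curves which are equal or disjoint. For deep $K$, the elevations of $c$ and $d$ span distinct lines in $H_1(S_K,\bQ)$.
\end{lemma}
\begin{proof}
Cut $S$ along $c\cup d$, where cutting along a component of $\partial S$ has no effect. Each resulting piece $P$ has geodesic boundary, so $\pi_1(P)$ is a nonabelian subgroup of $G$. Let $b\in\pi_1(P)$ represent a boundary circle coming from $c\cup d$, and choose $x\in\pi_1(P)$ not commuting with $b$. None of $x,x^2,x^3,x^4$ commutes with $b$, and for deep $K$ this remains true in $G/K$. Then the image of $\langle b\rangle$ has index at least five in the image of $\pi_1(P)$. Equivalently, each piece of $S_K$ over $P$ has at least five boundary circles over $b$.

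Suppose that there are $E$ elevations in all, and that they cut $S_K$ into $V$ pieces. Each elevation gives at most two boundary circles, so $5V\leq 2E$. A homological relation among the elevations is the boundary of a linear combination of pieces. Hence the elevations span a subspace of dimension at least
\[
E-V>E/2.
\]
In particular, they span more than $E/2$ different lines.

Let $c=d$. By the transitivity of the deck group, no elevation has class zero, and each of the lines is spanned by the same number of elevations. This number must be one.

Let $c\neq d$. By the previous case, we need only rule out a line shared by an elevation of $c$ and an elevation of $d$. If there were one, then by transitivity every line would be shared, and there would be at most $E/2$ lines.
\end{proof}

\begin{prop}\label{p:lines}
Let $\cC$ be any finite set of curves. For deep $K$, the elevations of the curves in $\cC$ span distinct lines in $H_1(S_K,\bQ)$.
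\end{prop}
\begin{proof}
We choose covers $S_K\to S_{K_2}\to S_{K_1}\to S$, and write $\cC_i$ for the set of elevations in $S_{K_i}$. By Lemma \ref{l:cross}, we can choose $K_1$ so that the curves in $\cC_1$ are simple.

With $S_{K_1}$ as the base, choose $K_2$ so that Lemma \ref{l:count} holds for each single curve in $\cC_1$ and Lemma \ref{l:cross} holds for $\cC_1$. By the first condition, each curve in $\cC_2$ spans a line, and it has the same stabilizer in $K_1/K_2$ as that line. So two curves in $\cC_2$ which span the same line have the same stabilizer. By the second condition, they are equal or disjoint.

With $S_{K_2}$ as the base, let $K$ be so deep that Lemma \ref{l:count} holds for every equal or disjoint pair in $\cC_2$. All elevations in $S_K$ then have nonzero classes. If two of them span the same line, so do their images in $S_{K_2}$. These images are thus equal or disjoint, and by the choice of $K$ the two elevations coincide.
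\end{proof}

\begin{cor}\label{c:vectors}
Let $g,h\in G$. For deep $K$ the following holds for every $x\in G$: if $v_K(g)=x\cdot v_K(h)$, then an element of $K$ conjugates $xhx^{-1}$ to $g$. In particular, $g\mapsto v_g$ is injective.
\end{cor}
\begin{proof}
If $g\neq1$ and $c$ is the oriented image of $A_g$ in $S_K$, of length $\ell(c)$, then
\[
v_K(g)=\frac{\ell(g)}{\ell(c)}\,[c].
\]
This is nonzero for deep $K$ by Proposition \ref{p:lines}, which settles the case where $g$ or $h$ is trivial. Otherwise apply the proposition to the curves of $g$ and $h$, and put $h'=xhx^{-1}$. The equality $v_K(g)=v_K(h')$ forces $A_g$ and $A_{h'}$ to have the same image in $S_K$. It then forces their orientations to agree and $\ell(g)=\ell(h')$. So some $k\in K$ carries $A_{h'}$ to $A_g$ with its orientation, and $kh'k^{-1}=g$.

Finally, if $v_g=v_h$, then taking $x=1$ gives $g\equiv h\pmod K$ for deep $K$. Hence $g=h$.
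\end{proof}

\begin{cor}\label{c:conj}
Let $\cK$ be either class in Theorem \ref{t:nt2}. If $g,h\in G$ are not conjugate, then they are not conjugate in $G/N$ for some $N\in\cK$.
\end{cor}
\begin{proof}
Take $K$ as in Corollary \ref{c:vectors} and let $n=[G:K]$. The finitely many classes $[g^n]-x\cdot[h^n]$, for $x\in G/K$, are nonzero in the free abelian group $K^{ab}$. They remain nonzero modulo a large power $m$ of $p$, where for the first class $p$ is any prime. So $g^n$ and $h^n$ are not conjugate modulo $N=[K,K]K^m\in\cK$, and neither are $g$ and $h$.
\end{proof}

\section{The Nielsen--Thurston classification and homology}\label{s:nt}

It remains to read the type of a mapping class from its action on the conjugacy classes of $G$.

A finite set $\cC$ of nonperipheral curves {\bf fills} if every component of the complement of its union is a disk or a collar of a boundary circle. Such sets exist, and adding nonperipheral curves preserves the property. The union of a filling set is connected and its fundamental group surjects onto $G$. So it has a crossing, and any two axes over $\cC$ are joined by a chain of axes over $\cC$, each crossing the next. An {\bf oriented crossing} of $\cC$ is the $G$-orbit of an ordered pair of oriented axes over $\cC$ which cross. There are finitely many of these.

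\begin{lemma}\label{l:free}
If $\cC$ fills, then its stabilizer in $\Mod(\Sigma)$ acts freely on the oriented crossings of $\cC$. In particular, this stabilizer is finite.
\end{lemma}
\begin{proof}
All axes in this proof lie over $\cC$. Suppose that a mapping class preserves $\cC$ and the orbit of a crossing pair $(A,B)$. It has a lift $\psi\in\Mod^1(\Sigma)$ which fixes $A$ and $B$, where to fix an axis means to fix both of its endpoints.

Order the axes crossing $A$ by their endpoints on the left of $A$. They form finitely many orbits under the translations stabilizing $A$, so they are ordered like $\bZ$. Since $\psi$ preserves this order and fixes $B$, it fixes all of them. Each of them is again a fixed axis crossed by a fixed axis, so the argument can be repeated, and $\psi$ fixes every axis.

For $x\in G$ we now have $\psi(x)A=\psi(xA)=xA$, and likewise for $B$. So $x^{-1}\psi(x)$ stabilizes two distinct axes, and is trivial.
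\end{proof}

\begin{prop}\label{p:types}
Let $\psi\in\Mod(\Sigma)$.
\begin{enumerate}
\item $\psi=1$ if and only if $\psi$ preserves every conjugacy class of $G$.
\item $\psi$ is reducible or of finite order if and only if a power of $\psi$ preserves a nonperipheral conjugacy class.
\end{enumerate}
\end{prop}
\begin{proof}
Let $f$ be an oriented figure eight geodesic in a pair of pants in $S$. It is nonperipheral and has exactly one self-crossing. The identity preserves all conjugacy classes, including that of $f$, and a reducible class has a power which fixes an oriented reducing curve. This proves both forward implications.

(1) Suppose that $\psi$ preserves every conjugacy class, and extend $\{f\}$ to a filling set, which $\psi$ then preserves. Exactly one oriented crossing consists of two lifts of the oriented curve $f$ with the second passing from the right of the first to its left. So $\psi$ fixes this crossing, and $\psi=1$ by Lemma \ref{l:free}.

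(2) Suppose that a nonperipheral curve has a finite $\psi$-orbit $\cC$. If $\cC$ fills, then $\psi$ has finite order by Lemma \ref{l:free}. Assume that it does not. A disk or a boundary collar cannot contain a member of $\cC$, so some boundary circle $\delta$ of a regular neighborhood of $\bigcup\cC$ is essential and nonperipheral. Let $d$ be the simple curve homotopic to $\delta$.

Let $Z$ be the set of nonperipheral simple curves which cross no member of $\cC$. Let $Z_0$ consist of the members of $Z$ which cross no member of $Z$. Then $Z_0$ is a $\psi$-invariant set of disjoint simple curves, necessarily finite. We have $d\in Z$, because $\delta$ misses $\bigcup\cC$. Any given member of $Z$ either belongs to $\cC$ or misses $\bigcup\cC$, so it misses $\delta$ once the neighborhood is thin enough. Hence $d\in Z_0$. So $Z_0$ is nonempty and $\psi$ is reducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inner}]
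Let $g\in G$. For every $K\in\cK$, the class $v_K(\psi(g))=\psi(v_K(g))$ is a deck translate of $v_K(g)$. By Corollary \ref{c:vectors}, $\psi(g)$ is conjugate to $g$. By Proposition \ref{p:types}(1), $\psi$ is inner.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nt}]
The map $g\mapsto v_g$ is $\Aut(G)$-equivariant, and it is injective by Corollary \ref{c:vectors}. So $\psi^n$ preserves the $G$-orbit of $v_g$ exactly when it preserves the conjugacy class of $g$. Items (1) and (2) now follow from Proposition \ref{p:types}, and (3) follows from them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nt2}]
If $\psi^n(g)$ is conjugate to $g$, then $\chi\circ\psi^n=\chi$ on $\langle g\rangle$ for all $\chi$. If it is not, then by Corollary \ref{c:conj} the two elements are not conjugate in some $G/N$ with $N\in\cK$, and a character of $G/N$ takes different values on them. Again Proposition \ref{p:types} gives (1) and (2), and (3) follows.
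\end{proof}

\section{Some remarks on the statements}\label{s:remarks}

In \cite{K}, items (2) of the two classification theorems read ``reducible'' where we have ``reducible or of finite order''. The two agree for classes of infinite order. The change is needed because an irreducible class of finite order, such as one of order six on the once-punctured torus, has a power which preserves everything. Also, \cite[Theorem 1.10]{K} allows any $g\neq1$. On a punctured surface $g$ must be nonperipheral, since every mapping class has a power which preserves the class of a loop about a puncture.

The finite type vectors of \cite[\S5]{K} are tuples of homology classes built from a choice of coset representatives and then moved to cohomology by Poincar\'e duality. Mapping classes act on them by the relabeling $v_g\mapsto v_{\psi(g)}$. Our vectors have the same entry $[g]$ on each cover with $g\in K$, and they can be dualized in the same way. They involve no choices, and for them the relabeling is the linear action on $H(\Sigma)$. The classification does not depend on this difference: for any injective labeling of vectors by elements of $G$, with the relabeling action, items (1)--(3) of Theorem \ref{t:nt} follow from Proposition \ref{p:types} exactly as above.

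\end{document}
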